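\documentclass[prd,aps,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\eq}[1]{Eq.~(\ref{eq:#1})}

\begin{document}

\title{Positivity and Factorization of Euclidean Parton Distributions at Finite Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equal-time Wilson-line correlator used in lattice calculations of parton distribution functions (PDFs) is usually Fourier transformed into a quasi-PDF or a pseudo-PDF. Neither is known to be positive, and their factorization formulas carry no bound on the contribution of high spins. Using the standard analyticity of the correlator, we show that its Laplace transform, at every nucleon momentum, is a dispersion integral over one boost-invariant distribution that is positive by unitarity. This representation is exact in the coupling, the nucleon mass and the twist. The positive distribution factorizes onto the light-cone PDF without finite-momentum or target-mass corrections, and the quasi-PDF formula is its continuation to an imaginary hard scale. Positivity bounds the remainder of the moment expansion by the first omitted even moment. It also turns data at $N$ momenta into model-independent bounds whose width falls exponentially with $N$. We express the matching coefficient through the usual Wilson coefficients to all orders and check it at one loop.
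\end{abstract}

\maketitle

\section{Introduction}

A parton distribution function (PDF) $q(x,\mu)$ describes how the momentum of a fast hadron is shared among its constituents. It is defined by quark fields at light-like separation, which a Euclidean lattice cannot accommodate. Ji proposed to calculate instead the equal-time correlator~\cite{Ji}
\begin{equation}\label{eq:corr}
\tfrac12\langle P|\bar\psi(z)\gamma^zU(z,0)\psi(0)|P\rangle=P\,\tilde Q(\zeta=Pz,z^2)\,,
\end{equation}
where $U$ is a straight Wilson line along the $z$ axis. The nucleon has mass $M$, momentum $P$ along the same axis, and energy $E$. The Fourier transform of $\tilde Q$ in $\zeta$ at fixed $P$ is the quasi-PDF $\tilde q(x,P)$. At fixed $z^2$ it is the pseudo-PDF~\cite{Rad17}.

Izubuchi, Ji, Jin, Stewart and Zhao~\cite{IJJSZ} used the operator product expansion (OPE) to derive
\begin{equation}\label{eq:old}
\tilde q(x,P)=\int_{-1}^1\frac{dy}{|y|}\,C\Big(\frac xy,\frac{\mu}{|y|P}\Big)\,q(y,\mu)+O\Big(\frac{M^2}{P^2},\frac{\Lambda^2}{P^2}\Big)\,,
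\end{equation}
with $\Lambda=\Lambda_{\rm QCD}$, together with an equivalent formula for the pseudo-PDF. Other derivations are given in Refs.~\cite{MaQiu}. The non-singlet coefficients have since been calculated to two loops~\cite{NNLO} and, in coordinate space, to three loops~\cite{N3LO}. Large logarithms and the leading renormalon have been resummed~\cite{Resum,ZHJS}. Target-mass corrections to \eq{old} are known to all powers at tree level~\cite{Chen16}, and to first order in $M^2/P^2$ with radiative corrections~\cite{BVZ}. Renormalons suggest that the dynamical corrections behave as $\Lambda^2/[x^2(1-x)P^2]$~\cite{BVZ}. A recent account is Ref.~\cite{MN}.

These developments leave two problems open. First, the OPE is an asymptotic statement about each spin separately, whereas \eq{old} sums it over all spins and integrates it over all distances. Nothing in the derivation bounds the contribution of high spins. Second, a calculation at finitely many momenta fixes finitely many integrals of the unknown distribution. Without a bound on the norm of that distribution, no other integral is constrained. How to assign errors in this situation is under debate~\cite{Inverse}. Positivity would supply both bounds, but no positivity property is known for the quasi- or pseudo-PDF, and even for the $\MSb$ PDF it is not guaranteed~\cite{CRS}.

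Here we show that a third transform of \eq{corr} does have a positive representation. Define
\begin{equation}\label{eq:Tintro}
T(s,-iP)=-iP\int_0^\infty dz\,e^{-sz}\,\tilde Q(Pz,z^2)=-iP\int_{-\infty}^\infty dx\,\frac{\tilde q(x,P)}{s+ixP}\,.
\end{equation}
Our main result is that for each quark flavor, every $s>M$ and every $P$,
\begin{equation}\label{eq:main1}
T(s,-iP)=T_0(s)-iP\,T_1(s)-\frac{P^2}{s}\int_{-1}^1\frac{dm_s(x)}{s+ixP}\,,\qquad dm_s\ge0\,,
\end{equation}
where $T_0$ and $T_1$ are real and the finite measure $m_s$ does not depend on $P$. This equation has no power corrections. Writing
\begin{equation}\label{eq:Fdef}
x=\frac{\xi}{1+\xi^2M^2/4s^2}\,,\qquad dm_s=\Big(\frac x\xi\Big)^3\,\xi F(\xi,s)\,d\xi\,,
\end{equation}
we obtain a distribution $F$ with $\xi F\ge0$, which we call the spectral PDF. It obeys
\begin{equation}\label{eq:main2}
F(\xi,s)=\sum_i\int_{-1}^1\frac{dy}{|y|}\,c^i\Big(\frac\xi y,L\Big)f_i(y,\mu)+O\Big(\frac{\Lambda^2}{s^2}\Big)\,,\qquad L=\ln\frac{\mu^2}{4s^2}\,.
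\end{equation}
Here $f_i$ are the $\MSb$ quark and gluon PDFs, with $f_i(-y)=-f_{\bar\imath}(y)$. The error estimate holds for each moment of $\xi F$, and the error is purely dynamical higher twist. Logarithms are omitted from error terms throughout. Table~\ref{tab:I} compares the three distributions.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
Distribution & Transform & Hard scale & Support & Positive by unitarity\\ \hline
Quasi-PDF & Fourier in $z$ & $2|x|P$ & unbounded & not known\\
Pseudo-PDF & Fourier in $\zeta$ & $1/|z|$ & bounded & not known\\
Spectral PDF & Laplace in $z$, dispersive in $P$ & $2s$ & bounded & yes\\ \hline
\end{tabular}
\caption{Three representations of the correlator in \eq{corr}.}
\label{tab:I}
\end{table}

The strategy comes from deep inelastic scattering, where Nachtmann combined positivity with a projection on definite spin~\cite{Nachtmann}. Dispersion relations are also the basis of lattice methods that use two currents, including currents with a heavy quark~\cite{Compton,HOPE}. For Wilson-line correlators, the relation between space-like and time-like lines has been used to study renormalization~\cite{BCK}. The work closest to ours is that of Ji, Liu and Su~\cite{JLS}, who insert heavy-hadron states along a time-like line to find the behavior of \eq{corr} at large $z$. We apply the same continuation at large negative energy transfer, where disconnected terms are absent and the sum over states has a definite sign. To our knowledge, Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) and the bounds that follow from them are new.

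In Sec.~\ref{sec:fact} we state our assumptions, derive the two formulas and apply them to the quasi-PDF. Section~\ref{sec:loop} contains the one-loop coefficients and an independent check. In Sec.~\ref{sec:ren} we eliminate the renormalization constants of the Wilson line. Section~\ref{sec:bounds} gives the bounds from finitely many momenta, and Sec.~\ref{sec:lattice} discusses their use on the lattice. Section~\ref{sec:concl} concludes.

\section{Factorization from unitarity and the OPE}
\label{sec:fact}

We first embed \eq{corr} in a family of correlators that includes time-like lines. We then derive the dispersion relation and the factorization formula in turn.

\subsection{Spatial and temporal correlators}

Let $n$ be a Euclidean unit vector, and let $\gamma^E_4=\gamma^0$ and $\gamma^E_k=-i\gamma^k$. For one quark flavor, with quark-disconnected diagrams included, define
\begin{equation}
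\cH(\nu,r)=\tfrac12\langle P|\,{\rm T}\,\bar\psi(rn)\,n\!\cdot\!\gamma^E\,U(rn,0)\,\psi(0)|P\rangle\,,\qquad \nu=n_4E-i\,\vec n\cdot\vec P\,.
\end{equation}
The spin is averaged and the vacuum expectation value is subtracted. The operator is renormalized multiplicatively~\cite{Renorm} in the $\MSb$ scheme, by a factor that is independent of $n$~\cite{BCK}. By covariance $\cH$ depends only on $\nu$ and $r$. A line along $z$ gives $\cH(-iP,z)=-iP\,\tilde Q$, and a line along Euclidean time gives $\nu=\pm E$. In the parton model $\cH=\nu\int dy\,q(y)\,e^{y\nu r}$.

The derivation uses four properties of QCD.
\begin{enumerate}
\item[(i)] \emph{Analyticity.} $\cH$ is holomorphic for all $\nu$ and $\re r>0$. For some constants $K_0$ and $K$,
\begin{equation}\label{eq:A}
|\cH(\nu,r)|\le K_0\,|r|^{-1/2}\Big[(1+|\nu|)(1+|r|)\frac{|r|}{\re r}\Big]^K e^{|\re(\nu r)|}\,.
\end{equation}
The factor $|r|^{-1/2}$ allows for short-distance logarithms.
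\item[(ii)] \emph{Unitarity.} Physical states containing a static color source have positive norm and non-negative energy.
\item[(iii)] \emph{Regge bound.} For real $P$ and $z>0$, $|\cH(-iP,z)|\le K_0z^{-1/2}(1+z)^K(1+|P|)^{\alpha_0}$ with some $\alpha_0<2$.
\item[(iv)] \emph{Local OPE.} The OPE is an asymptotic expansion for $r\to0$, uniformly in $n$. We assume nothing about its convergence or its behavior at large spin.
\end{enumerate}

Property (i) expresses the Nakanishi representation of the correlator. Radyushkin obtained this representation for an arbitrary Feynman diagram and adopted it nonperturbatively~\cite{Rad16}, and we do the same. It also underlies the support property used in Ref.~\cite{IJJSZ}. Its origin is recalled in App.~\ref{sec:diagrams}. Property (iii) corresponds to a small-$x$ growth $x^{-\alpha_0}$ that carries finite momentum.

For now the Wilson-line mass counterterm is fixed consistently with the perturbative series, so that the OPE has no correction of order $r\Lambda$~\cite{ZHJS}. The energies in (ii) are then the binding energies of heavy-light hadrons. We remove this choice in Sec.~\ref{sec:ren}.

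\subsection{Positivity and the dispersion relation}

A temporal Wilson line is the propagator of a static color source $h$. For $n_4=1$ the operator is therefore $\sum_aJ_a^\dagger(r)J_a(0)$, where $J_a=h^\dagger\psi_a$ is gauge invariant and $a$ is a Dirac index. For $n_4=-1$ the sign in $n\cdot\gamma^E=-\gamma^0$ cancels the sign from reordering the quark fields. The operator then has the same form, with $J_a$ replaced by its charge conjugate. In both cases
\begin{equation}\label{eq:rho}
\cH(\pm E,r)=\int d\omega\,\rho(\omega,\pm E)\,e^{-\omega r}\,,\qquad
\rho=\tfrac12\sum_{a,X}|\langle X|J_a|P\rangle|^2\,\delta(\omega-E_X+E)-\text{vacuum term}\,.
\end{equation}

Because of the subtraction, $\rho$ has no definite sign in general. It does have one for $\omega<0$. To see this, smear $J_a$ in real time with a function $g$ whose Fourier transform $\tilde g$ is supported at $\omega<0$. The operator $J_a(g)$ lowers the energy, so by (ii) it annihilates the vacuum. The positive kernel $\sum_a\langle P'|J_a(g)^\dagger J_a(g)|P\rangle$ thus equals its connected part. Its diagonal value is $2\int d\omega\,|\tilde g|^2\rho$, and since $g$ is arbitrary,
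\begin{equation}\label{eq:pos}
\rho(\omega,\nu)\ge0\qquad\text{for }\omega<0\text{ and real }|\nu|\ge M\,.
\end{equation}

To carry this information to imaginary $\nu$, define
\begin{equation}\label{eq:T}
T(s,\nu)=\int_0^{\infty e^{i\theta}}dr\,e^{-sr}\,\cH(\nu,r)\,.
\end{equation}
By \eq{A} the integral converges when $|\theta|<\pi/2$ and $\re[(s\pm\nu)e^{i\theta}]>0$ for both signs. The admissible angles form an interval, and by Cauchy's theorem they all give the same value. Hence $T$ is holomorphic wherever an admissible angle exists.

Take $s>M$. The choice $\theta=0$ covers the strip $|\re\nu|<s$ and reproduces \eq{Tintro}. For $\im\nu>0$ the choice $\theta=\pi/2-\arg\nu$ makes $\re(\nu r)$ vanish, and the lower half plane is treated likewise. It follows that $T(s,\nu)$ is holomorphic in the $\nu$ plane cut along real $|\nu|\ge s$, and is bounded there by powers of $1+|\nu|$ and $|\nu|/|\im\nu|$. Since \eq{rho} is real, $T(s,\nu^*)=T(s,\nu)^*$.

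The cuts lie entirely at physical energies. For real $|\nu|>M$, \eq{rho} gives $T=\int d\omega\,\rho/(s+\omega)$, so that
\begin{equation}
\im T(s-i0,\nu)=\pi\rho(-s,\nu)\,.
\end{equation}
We need the discontinuity in $\nu$ instead. For $\nu>M$ consider $T(s-i\epsilon_1,\nu+i\epsilon_2)$ with $\epsilon_1,\epsilon_2\ge0$, not both zero, and integrate along
\begin{equation}
r=\tau\,(i+\delta)\,,\qquad \tau>0\,,\qquad\delta=(\epsilon_2+\epsilon_1/2)/\nu\,.
\end{equation}
On this ray the two exponentials in Eqs.~(\ref{eq:A}) and (\ref{eq:T}) combine to $\exp[-\tau(s\delta+\epsilon_1/2)]$. So $T$ is holomorphic at all these points, and it grows at most as a power of $1/(\epsilon_1+\epsilon_2)$. Such a function has a unique boundary value as a distribution in $(s,\nu)$, whatever the direction of approach within the quadrant (Theorem 3.1.15 of Ref.~\cite{Hormander}). Thus $T(s,\nu+i0)=T(s-i0,\nu)$. Repeating the argument with $\nu\to-\nu$ gives, on both cuts,
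\begin{equation}\label{eq:disc}
\im T(s,\nu+i0)=\pi\,\sgn(\nu)\,\rho(-s,\nu)\,.
\end{equation}

After smearing in $\nu$, the left side is continuous in $s$. By \eq{pos}, therefore, $d\chi(t)=\rho(-s,t)\,dt/|t|$ is a positive measure on $|t|\ge s$ for each fixed $s$. We show in App.~\ref{sec:sub} that positivity and (iii) imply $\int d\chi/t^2<\infty$ and leave only two subtraction constants:
\begin{equation}\label{eq:disp}
T(s,\nu)=T_0(s)+\nu\,T_1(s)+\nu^2\int_{|t|\ge s}\frac{d\chi(t)}{t\,(t-\nu)}\,.
\end{equation}
Setting $x=s/t$, $dm_s=x^2d\chi$ and $\nu=-iP$ proves \eq{main1}.

\subsection{Factorization for the spectral PDF}

When a traceless symmetric operator of spin $j$ is contracted with $n$ on all indices, its forward matrix element is proportional to
\begin{equation}\label{eq:U}
\cU_j(\nu)=\frac{\nu_+^{j+1}-\nu_-^{j+1}}{\nu_+-\nu_-}\,,\qquad \nu_\pm=\tfrac12\big(\nu\pm\sqrt{\nu^2-M^2}\big)\,.
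\end{equation}
These are rescaled Chebyshev polynomials of the second kind~\cite{Nachtmann}. Operators in other Lorentz representations have no spin-averaged forward matrix element. The coefficient of $\cU_j$ in $\cH$ is
\begin{equation}\label{eq:gj}
g_j(r)=\Big(\frac2M\Big)^j\frac2\pi\int_0^\pi d\vartheta\,\sin\vartheta\,\sin[(j+1)\vartheta]\;\cH(M\cos\vartheta,r)\,,
\end{equation}
which is an average over directions $n$ for a nucleon at rest. By orthogonality only operators of spin $j$ contribute. Property (iv) then gives $g_0=O(r\Lambda^2)$ and, for each $j\ge1$,
\begin{equation}\label{eq:ope}
g_j(r)=\frac{r^{j-1}}{(j-1)!}\Big[\sum_iC^i_{j-1}(L_r)\,a^i_j(\mu)+O(r^2\Lambda^2)\Big]\,,\qquad a_j^i=\int_{-1}^1dy\,y^{j-1}f_i(y,\mu)\,.
\end{equation}
Here $L_r=\ln(\mu^2r^2e^{2\gamma_E}/4)$, and the $C_n$ are the Wilson coefficients of Ref.~\cite{IJJSZ} for $\Gamma=\gamma^z$.

Let $A_j(s)/s^j$ be the coefficient of $\cU_j$ in $T$. We calculate it in two ways.

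First, put $w=\xi/s$, so that \eq{Fdef} reads $t=1/w+wM^2/4$ with $|w|M<2$. For $-M\le\nu\le M$, \eq{U} gives
\begin{equation}\label{eq:gen}
\frac1{t-\nu}=\frac{w}{(1-w\nu_+)(1-w\nu_-)}=\sum_{j\ge0}w^{j+1}\,\cU_j(\nu)\,.
\end{equation}
The kernel in \eq{disp} equals $t/(t-\nu)-1-\nu/t$. Its terms with $j\ge2$ are bounded by a geometric series times $1/t^2$, so they can be integrated one by one. The result is
\begin{equation}\label{eq:mom}
A_j(s)=\int dm_s\,\frac{\xi^{j+1}}{x^3}=\int d\xi\,\xi^{j-1}F(\xi,s)\,,\qquad j\ge2\,.
\end{equation}
The two lowest terms give $A_0=T_0+\int dm_s\,(\xi/x-1)/x^2$ and $A_1=sT_1+\int dm_s\,(\xi^2/x^2-1)/x$. Both integrals are $O(M^2/s^2)$.

Second, $A_j=s^j\int_0^\infty dr\,e^{-sr}g_j(r)$. Split this integral at a fixed distance $r_0\ll1/\Lambda$. By \eq{A}, the region $r>r_0$ contributes $O(s^je^{-sr_0})$. In the region $r<r_0$ we use \eq{ope}, whose remainder contributes $O(\Lambda^2/s^2)$. At any order in $\alpha_s$ the Wilson coefficient is a polynomial in $L_r$, so its integral can be extended to infinity with an exponentially small error. All powers of $L_r$ are generated by
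\begin{equation}
\frac{s^j}{\Gamma(j)}\int_0^\infty dr\,r^{j-1}e^{-sr}\,e^{\eta L_r}=e^{\eta(L+2\gamma_E)}\,\frac{\Gamma(j+2\eta)}{\Gamma(j)}\,.
\end{equation}
We conclude that
\begin{equation}\label{eq:cj}
A_j(s)=\sum_ic^i_j(L)\,a_j^i(\mu)+O\Big(\frac{\Lambda^2}{s^2}\Big)\,,\qquad
c^i_j(L)=e^{2\gamma_E\partial_L}\,\frac{\Gamma(j+2\partial_L)}{\Gamma(j)}\;C^i_{j-1}(L)\,.
\end{equation}

The $C_{j-1}$ are the moments of the pseudo-PDF kernel, which has support in $[-1,1]$. The ratio $\Gamma(j+2\eta)/\Gamma(j)$ is the corresponding moment of $u^{2\eta}(1-u)^{-1-2\eta}/\Gamma(-2\eta)$ on $[0,1]$, continued from $\eta<0$. Hence $c^i_j=\int dy\,y^{j-1}c^i(y,L)$ for a distribution $c^i$ with support in $[-1,1]$, and Eqs.~(\ref{eq:mom}) and (\ref{eq:cj}) are the moments of \eq{main2}.

The OPE has been used only at fixed spin and short distance. The typical distance for spin $j$ is $j/s$, so the constant in the error term depends on $j$. Equation~(\ref{eq:cj}) converts the results of Refs.~\cite{NNLO,N3LO} into three-loop non-singlet coefficients $c_j$ without a new loop calculation.

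\subsection{Factorization for the quasi-PDF}

Positivity controls the sum over spins. Expand the denominator in \eq{main1} to finite order and use $|1+ixP/s|\ge1$ in the remainder. For every even $J\ge2$ and every real $P$,
\begin{equation}\label{eq:rem}
T(s,-iP)=T_0-iPT_1+\sum_{j=2}^{J-1}m_j\Big(\frac{-iP}{s}\Big)^j+R_J\,,\qquad |R_J|\le\Big(\frac Ps\Big)^Jm_J\le\Big(\frac Ps\Big)^JA_J(s)\,,
\end{equation}
where
\begin{equation}
m_j=\int dm_s\,x^{j-2}=\int d\xi\,\frac{\xi^{j-1}F(\xi,s)}{(1+\xi^2M^2/4s^2)^{j+1}}=A_j+O\Big(\frac{M^2}{s^2}\Big)\,.
\end{equation}
The bound includes all twists, and it remains valid at momenta for which the series diverges.

Now set $s=\sigma P$ with any fixed $\sigma>0$ and let $P$ grow. Equations~(\ref{eq:Tintro}), (\ref{eq:cj}) and (\ref{eq:rem}) give
\begin{equation}\label{eq:qbound}
\bigg|\int dx\,\frac{\tilde q(x,P)}{\sigma+ix}-\sum_{j=1}^{J-1}\frac{(-i)^{j-1}}{\sigma^j}\sum_ic^i_ja_j^i\bigg|\le\frac1{\sigma^J}\sum_ic^i_Ja^i_J+O\Big(\frac{\Lambda^2}{P^2},\frac{M^2}{P^2}\Big)\,.
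\end{equation}
Only finitely many spins enter this inequality, including its error term. By the renormalization group, the first term on the right falls as $\alpha_s(P)^{d_J}$, where $d_J$ grows like $\ln J$~\cite{GW}. The OPE of these integrals of the quasi-PDF is therefore an asymptotic expansion to all orders in $\alpha_s(P)$. No exchange of limits is needed for this conclusion.

The pointwise formula, \eq{old}, corresponds to imaginary $s$, since
\begin{equation}\label{eq:bv}
\tilde q(x,P)=-\frac1\pi\im T(0^+-ixP,\,-iP)\,.
\end{equation}
For a massless parton the twist-two series sums to $T=\nu\int dy\,c(y,L)/(s-y\nu)$, which is analytic for $\re s>|\re\nu|$. Taking the boundary value gives, to all orders in $\alpha_s$,
\begin{equation}\label{eq:Cfromc}
C\Big(x,\frac\mu{p^z}\Big)=-\frac1\pi\im\int_{-1}^1dy\,\frac{c\big(y,\,L_x+i\pi\sgn x\big)}{x-y+i0}\,,\qquad L_x=\ln\frac{\mu^2}{4x^2p_z^2}\,.
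\end{equation}
The kernel at $|x|>1$ comes entirely from the phase of the logarithm, in agreement with Ref.~\cite{MN}.

The mass dependence at twist two also takes a closed form. Let $T^{(0)}$ be the twist-two amplitude with the same PDF and $M=0$. Equation~(\ref{eq:U}) implies
\begin{equation}
T(s,\nu)=\frac{\nu_+T^{(0)}(s,\nu_+)-\nu_-T^{(0)}(s,\nu_-)}{\nu_+-\nu_-}\,.
\end{equation}
For $\nu=-iP$ we have $\nu_\pm=-iP_\pm$ with $P_\pm=(P\pm E)/2$. Equation~(\ref{eq:bv}) changes sign for the negative momentum $P_-$, and we find
\begin{equation}\label{eq:tmc}
\tilde q(x,P)\Big|_{\text{twist }2}=\sum_\pm\frac{P_\pm}{E}\int_{-1}^1\frac{dy}{|y|}\,C\Big(\frac{xP}{yP_\pm},\frac{\mu}{|yP_\pm|}\Big)\,q(y,\mu)\,.
\end{equation}
This extends the tree-level resummation of Ref.~\cite{Chen16} to all orders in $\alpha_s$. The parton momentum $|y|P$ of Ref.~\cite{IJJSZ} becomes $|y|(E\pm P)/2$. At tree level the first correction is $-(M^2/4P^2)(xq)'$, as in Ref.~\cite{BVZ}.

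\subsection{The case $\Gamma=\gamma^0$}

Most lattice calculations use a Dirac matrix transverse to the line. For $e\cdot n=0$, write the matrix element with $e\cdot\gamma^E$ as $(e_4E-i\vec e\cdot\vec P)\,\cH_\perp(\nu,r)$. Then $\cH_\perp(-iP,z)$ is the usual $\gamma^0$ correlator. We assume (i) for $\cH_\perp$, and (iii) with exponent $\alpha_0-1$.

For a temporal line, the matrices $1\pm\gamma^0\gamma^z$ are non-negative. Inserting them between $J^\dagger$ and $J$ gives $\sqrt{\nu^2-M^2}\,|\rho_\perp|\le\rho$ for $\omega<0$. The once-subtracted dispersion integral therefore converges, and (iii) excludes further subtractions. With $dm^\perp_s=x^2\sgn(t)\,\rho_\perp(-s,t)\,dt$,
\begin{equation}\label{eq:perp}
T_\perp(s,\nu)=T_\perp(s,0)+\frac\nu s\int_{-1}^1\frac{dm^\perp_s(x)}{s-x\nu}\,,\qquad |dm^\perp_s|\le\frac{dm_s}{\sqrt{1-x^2M^2/s^2}}\,.
\end{equation}
The measure $m_s^\perp$ need not be positive, but it is dominated by $m_s$. This suffices for the bounds in Sec.~\ref{sec:bounds}.

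Operators of spin $j$ now appear with the polynomial $\cU_j'/j$. Inserting $(k+1)\,\cU_k=\cU'_{k+1}-\tfrac14M^2\cU'_{k-1}$ in \eq{gen} gives the moments of definite spin,
\begin{equation}
A_j^\perp=\int dm^\perp_s\,\frac{\xi^j}{x^2}\Big[1-\frac{j}{j+2}\,\frac{\xi^2M^2}{4s^2}\Big]\,,\qquad j\ge2\,.
\end{equation}
They obey \eq{cj} with the Wilson coefficients for $\Gamma=\gamma^0$.

\section{Consistency at one-loop order}
\label{sec:loop}

Our derivation implies that a sum over real final states determines the Euclidean correlator. We test this by calculating $c$ in two independent ways. The external partons are massless, so $\xi=x$, and we write $\bar x=1-x$.

The first calculation evaluates \eq{rho} in $d=4-2\epsilon$ dimensions. At tree level $F=\delta(\bar x)$. At order $\alpha_s$ and $0<x<1$, an incoming quark (gluon) of momentum $p$ and energy $\nu$ emits a gluon (antiquark) of momentum $l$ and energy $l^0=\nu-s=\bar x\nu$. The operator absorbs a quark of momentum $k=p-l$. Its virtuality is $k^2=-4\nu l^0v$, where $v=\sin^2(\theta/2)$ and $\theta$ is the emission angle. The static source does not couple to physical gluon polarizations $\varepsilon$, so each channel has one diagram. The averaged squared amplitudes are $g^2C_F$ and $g^2T_F$ times
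\begin{align}
\frac{1}{2k^4}\sum_\varepsilon{\rm Tr}\big[\gamma^0\slashed k\slashed\varepsilon\slashed p\slashed\varepsilon\slashed k\big]&=\frac{N_q}{l^0v}\,,& N_q&=(1-\epsilon)\,\bar x+\frac{2x(1-v)}{\bar x}\,,\\
\frac{1}{(2-2\epsilon)k^4}\sum_\varepsilon{\rm Tr}\big[\gamma^0\slashed k\slashed\varepsilon\slashed l\slashed\varepsilon\slashed k\big]&=\frac{N_g}{l^0v}\,,& N_g&=1-\frac{2x\bar x(1-v)}{1-\epsilon}\,.
\end{align}
With the phase space included, and in units of $\alpha_sC_F/2\pi$ or $\alpha_sT_F/2\pi$,
\begin{equation}
F^{(1)}_i=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2x^2}{4s^2\bar x^2}\Big)^{\epsilon}\int_0^1dv\,v^{-1-\epsilon}(1-v)^{-\epsilon}N_i\,.
\end{equation}
The poles are $-p_i(x)/\epsilon$, with $p_q=(1+x^2)/\bar x$ and $p_g=x^2+\bar x^2$. They belong to the $\MSb$ PDFs, and the remainders are
\begin{align}
c^q(x,L)&=\frac{\alpha_sC_F}{2\pi}\Big\{p_q(x)\Big[2\ln\frac{\bar x}x-L-1\Big]+2\bar x\Big\}\,,\label{eq:cq}\\
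c^g(x,L)&=\frac{\alpha_sT_F}{2\pi}\Big\{p_g(x)\Big[2\ln\frac{\bar x}x-L\Big]+4x\bar x\Big\}\,,\qquad 0<x<1\,.
\end{align}

The second calculation starts from the Euclidean result of Ref.~\cite{IJJSZ} for $\Gamma=\gamma^z$,
\begin{equation}\label{eq:Cn}
C_n=1+\frac{\alpha_sC_F}{2\pi}\Big\{\Big[\frac{2n+3}{(n+1)(n+2)}+2H_n\Big]L_r+\frac{2n+7}{(n+1)(n+2)}+2H_n(1-H_n)-2H_n^{(2)}\Big\}\,,
\end{equation}
where $H_n=\sum_{k=1}^n1/k$ and $H^{(2)}_n=\sum_{k=1}^n1/k^2$. At this order \eq{cj} replaces $L_r$ by $L+2H_n$, with $n=j-1$. We invert the moments using
\begin{align}
\int_0^1dx\,x^n\Big[\frac1{\bar x}\Big]_+&=-H_n\,,&\int_0^1dx\,x^n\Big[\frac{\ln\bar x}{\bar x}\Big]_+&=\frac{H_n^2+H_n^{(2)}}2\,,\nonumber\\
\int_0^1dx\,x^n\,\frac{\ln x}{\bar x}&=H_n^{(2)}-\frac{\pi^2}6\,,&\int_0^1dx\,x^n\ln\frac{\bar x}x&=-\frac{H_n}{n+1}\,.
\end{align}
The result on $[0,1]$ is
\begin{equation}\label{eq:cfull}
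c^q=\delta(\bar x)+\frac{\alpha_sC_F}{2\pi}\Big\{4\Big[\frac{\ln\bar x}{\bar x}\Big]_+-(L+1)\Big[\frac2{\bar x}\Big]_+-\frac{4\ln x}{\bar x}+(1+x)\Big(L-2\ln\frac{\bar x}x\Big)+3-x-\frac{2\pi^2}3\delta(\bar x)\Big\}\,.
\end{equation}
For $x<1$ this equals \eq{cq}, and it also supplies the virtual terms.

Finally we check the continuation to the quasi-PDF. The phase in \eq{Cfromc} produces $\sgn x$ times the principal value
\begin{equation}
{\rm PV}\!\int_0^1\frac{dy}{x-y}\Big(\Big[\frac2{1-y}\Big]_+-1-y\Big)=p_q(x)\ln\Big|\frac x{\bar x}\Big|+1\,.
\end{equation}
Adding \eq{cq} with $L=L_x$ gives, away from $x=1$,
\begin{equation}
C\Big(x,\frac\mu{p^z}\Big)=\frac{\alpha_sC_F}{2\pi}
\begin{cases}
p_q(x)\Big[\ln\dfrac{4x\bar xp_z^2}{\mu^2}-1\Big]+1+2\bar x\,,&0<x<1\,,\\[8pt]
\sgn(x)\Big[p_q(x)\ln\dfrac x{x-1}+1\Big]\,,&x<0\text{ or }x>1\,.
\end{cases}
\end{equation}
This is the $\gamma^z$ kernel of Ref.~\cite{IJJSZ} in all three regions.

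\section{Renormalization of the Wilson line}
\label{sec:ren}

The ratio, RI/MOM and hybrid schemes divide the correlator by a function of $z$, which need not preserve \eq{main1}. No such division is needed here. Up to discretization errors, the bare correlator is $\cH_B=Z^{-1}e^{-\delta m\,r}\cH$, with constants $Z>0$ and $\delta m$~\cite{Renorm}. Therefore
\begin{equation}
T_B(s,\nu)=Z^{-1}\,T(s+\delta m,\nu)\,.
\end{equation}
The linear divergence only translates $s$, and the bare data have a positive dispersive representation of their own.

Both constants can also be removed from the matching. Consider the isovector case, where $a_1=1$, and let $\tau_j=A_j/s^j$ be the coefficient of $\cU_j$ in $T$. Define
\begin{equation}
\hat s=-\frac{\tau_1}{d\tau_1/ds}\,,\qquad \hat A_j=\hat s^{\,j-1}\,\frac{\tau_j}{\tau_1}\,.
\end{equation}
The function $\hat A_j(\hat s)$ is unchanged when $T$ is rescaled or $s$ is translated, so it can be calculated from bare data. The argument that led to \eq{cj} applies equally to $d\tau_1/ds$, and gives
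\begin{equation}
\hat A_j=\hat c_j\,a_j(\mu)+O\Big(\frac{\Lambda^2}{\hat s^2}\Big)\,,\qquad \hat c_j=\Big(\frac{\hat s}s\Big)^{j-1}\frac{c_j}{c_1}\,,\qquad \frac s{\hat s}=1-\frac{d\ln c_1}{d\ln s}\,.
\end{equation}
The last equation determines the value of $s$ to be used in $\hat c_j$. At one loop it reads $s/\hat s=1+3\alpha_sC_F/2\pi$.

The leading renormalon multiplies every $C_n$ by the same ambiguous factor $e^{\delta\,r}$, with $\delta\sim\Lambda$~\cite{BB,BVZ}. This is again a translation of $s$, so it cancels in $\hat c_j$ expressed as a function of $\hat s$.

\section{Bounds from finitely many momenta}
\label{sec:bounds}

Positivity is known to give rigorous bounds on the spectral densities of two-point functions~\cite{Spectral}. Equation~(\ref{eq:main1}) makes such bounds available for the Wilson-line correlator. We derive one in closed form, using the classical Chebyshev rational functions~\cite{BE}.

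Fix $s$ and let $\kappa=P^2/s^2$. The real and imaginary parts of \eq{main1} are
\begin{equation}\label{eq:SV}
S(\kappa)\equiv\frac{T(s,0)-\re T(s,-iP)}{\kappa}=\int\frac{dm_s}{1+\kappa x^2}\,,\qquad
V(\kappa)\equiv-\frac{\im T(s,-iP)}{\sqrt\kappa}=sT_1-\kappa\int\frac{x\,dm_s}{1+\kappa x^2}\,.
\end{equation}
They measure the $q+\bar q$ and $q-\bar q$ combinations. With $u=x^2$, both $S(\kappa)$ and the difference quotient $[V(\kappa_0)-V(\kappa)]/(\kappa-\kappa_0)$ have the form
\begin{equation}
G(\kappa)=\int_0^1\frac{d\beta(u)}{1+\kappa u}\,,\qquad \int|d\beta|\le\mathcal M\,.
\end{equation}
For one flavor, \eq{mom} gives $\mathcal M=A_2$. For the isovector combination $\mathcal M=A_2^u+A_2^d$. The corresponding $\gamma^0$ quantities have the same form by \eq{perp}, with $\mathcal M$ multiplied by $(1-M^2/s^2)^{-1/2}$. By \eq{cj}, $\mathcal M$ is the quark momentum fraction up to corrections of order $\alpha_s$ and $\Lambda^2/s^2$. An isovector analysis thus needs only an upper bound on one isoscalar number.

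Suppose $G$ is known at $N$ distinct points $\kappa_k>0$. For any complex $\kappa$ outside $(-\infty,-1]$, define
\begin{equation}
b(\kappa)=\prod_{k=1}^N\frac{\Omega-\Omega_k}{\Omega+\Omega_k}\,,\qquad\Omega=\sqrt{1+\kappa}\,,\qquad\Omega_k=\sqrt{1+\kappa_k}\,.
\end{equation}
Since $\re\Omega>0$, we have $|b|<1$. There are coefficients $\lambda_k(\kappa)$, independent of $\beta$, such that
\begin{equation}\label{eq:bound}
\Big|G(\kappa)-\sum_{k=1}^N\lambda_k(\kappa)\,G(\kappa_k)\Big|\le\Delta(\kappa)\int\frac{|d\beta(u)|}{|1+\kappa u|}\,,\qquad\Delta=\Big|\frac{2b}{1+b^2}\Big|\,.
\end{equation}

To prove this, let $B(u)$ be the function $(b+1/b)/2$ evaluated at $\kappa=-1/u$. It is even in $\Omega$, and $\Omega^2-\Omega_k^2=-(1+\kappa_ku)/u$. Hence $B$ is a polynomial of degree at most $N$ divided by $\prod_k(1+\kappa_ku)$. For $0<u<1$, $\Omega$ is imaginary, so $|b|=1$ and $|B|\le1$.

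The claim is trivial if $\kappa$ is one of the $\kappa_k$. Otherwise define the $\lambda_k$ by
\begin{equation}\label{eq:pf}
\frac{1}{1+\kappa u}\Big[1-\frac{B(u)}{B(-1/\kappa)}\Big]=\sum_{k=1}^N\frac{\lambda_k(\kappa)}{1+\kappa_ku}\,.
\end{equation}
This partial-fraction expansion exists because the left side vanishes at infinity and has no pole at $u=-1/\kappa$. Integrating \eq{pf} with $d\beta$ and using $|B(-1/\kappa)|=1/\Delta$ gives \eq{bound}.

For real $\kappa\ge0$ no other choice of $\lambda_k$ gives a smaller constant $\Delta$. Indeed, the phase of $b$ changes by $N\pi$ as $u$ crosses $[0,1]$, so $B$ alternates between $\pm1$ at $N+1$ points. A better approximation would differ from the right side of \eq{pf} by a function with $N$ zeros, although its numerator has degree less than $N$.

For a single flavor and real momenta, \eq{bound} is a relative bound,
\begin{equation}
\frac{1}{1+\Delta}\sum_k\lambda_kS(\kappa_k)\le S(\kappa)\le\frac1{1-\Delta}\sum_k\lambda_kS(\kappa_k)\,.
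\end{equation}
For example, take $s=2$~GeV and exact data at $P=0,1,2,3$~GeV. The formula for $b$ gives $\Delta\simeq0.016$ at $P=4$~GeV and $\Delta\simeq0.10$ at $P=6$~GeV. This extrapolation in momentum uses neither perturbation theory nor a model of the $x$ dependence.

Complex $\kappa$ resolves the $x$ dependence. Let $\kappa=-1/(x_0+i\eta)^2$ with $\eta>0$, and let $\delta_\eta(x)=\eta/[\pi(x^2+\eta^2)]$. Then
\begin{equation}
-\frac2\pi\im\frac{G(\kappa)}{x_0+i\eta}=\int d\beta\,\big[\delta_\eta(x-x_0)+\delta_\eta(x+x_0)\big]\,,
\end{equation}
and \eq{bound} determines this smeared distribution to within $2\Delta\mathcal M/(\pi\eta)$. If all momenta lie below a fixed $P_{\max}$, each factor in $b$ is bounded in modulus by a constant smaller than one. The error at any fixed resolution therefore falls exponentially with $N$, without increasing $P_{\max}$. By Cauchy's formula the same holds for any weight analytic near $0\le u\le1$. This includes the moments in \eq{mom}, which give the $\MSb$ moments through \eq{cj}.

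Without the bound on $\int|d\beta|$ there is no finite error estimate. One could add to $\beta$ any multiple of a signed measure on $N+1$ points that leaves all $N$ data unchanged.

\section{Implications for lattice calculations}
\label{sec:lattice}

The matrix elements needed are those already calculated for quasi- and pseudo-PDFs. One takes their Laplace transform at each momentum, applies \eq{bound}, and matches the result with \eq{cj}. Distances beyond $z_{\max}$ are suppressed by $e^{-sz_{\max}}$, which is below $10^{-4}$ for $s=2$~GeV and $z_{\max}=1$~fm. The exponential decay of the correlator~\cite{JLS} suppresses them further.

Equation~(\ref{eq:SV}) also tests the data before any matching. For each flavor, $(-1)^k\,d^kS/d\kappa^k\ge0$ for all $k\ge0$, and $\kappa S$ is non-decreasing. Higher twists and higher orders in $\alpha_s$ cannot violate these inequalities. A violation would point to a systematic error, such as excited-state contamination.

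Several practical limits remain. The moment of spin $j$ requires roughly $j\Lambda\ll s$, and the Laplace integral requires a lattice spacing $a\ll1/s$. The kernel in \eq{SV} varies little with $x$ below $s/P_{\max}$, so large momenta are still valuable. Errors $\delta_k$ in the data add $\sum_k|\lambda_k|\delta_k$ to \eq{bound}, and the $\lambda_k$ grow with $N$. Fine resolution therefore needs very precise data, although the total error is now bounded by known quantities. We have not analyzed lattice data.

\section{Conclusions}
\label{sec:concl}

We have shown that the momentum dependence of the Laplace-transformed Wilson-line correlator is governed exactly by one positive distribution. That distribution matches onto the light-cone PDF with no corrections in $1/P$ or in the nucleon mass. Its coefficients follow from the known Wilson coefficients, and the linear divergence and its renormalon can be eliminated by a change of variable. The large-momentum formula of Ref.~\cite{IJJSZ} is recovered by continuation, with its full target-mass dependence given in \eq{tmc}.

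Positivity provides two bounds that the earlier factorization formulas lack. Equation~(\ref{eq:rem}) controls the sum over spins, and \eq{bound} controls the reconstruction from finitely many momenta.

These results rest on properties (i)--(iv), of which the analyticity (i) is established only diagram by diagram. The $O(\Lambda^2/s^2)$ estimate holds for each moment and is not claimed to be uniform as $\xi\to1$. We have not improved the estimate of the dynamical higher-twist corrections to the quasi-PDF at fixed $x$.

\appendix

\section{Analyticity of Feynman diagrams}
\label{sec:diagrams}

We recall how property (i) arises~\cite{Rad16}, in a form that includes the vertices on the Wilson line. In a coordinate-space diagram, the vertices of the operator sit at points $t_a\,rn$ with $0\le t_a\le1$. The nucleon momentum enters at one further vertex and leaves at another. With a Schwinger parameter $\alpha_\ell$ for each propagator, the integral over the positions of the free vertices is Gaussian. It gives a polynomial in $\nu$ and $r$ times
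\begin{equation}
\exp\big[y\,\nu r-D\,r^2-W\big]\,.
\end{equation}

The coefficients have an electrical interpretation. Give line $\ell$ the resistance $\alpha_\ell$ and hold the operator vertices at potentials $t_a$. Then $4D\ge0$ is the dissipated power, and $y$ is the potential difference between the two nucleon vertices. All potentials lie in $[0,1]$ by the maximum principle, so $|y|\le1$. The term $W$ contains the masses and is non-negative when the external particle is below its decay thresholds.

Under a common rescaling $\alpha_\ell\to\lambda\alpha_\ell$, $y$ is fixed, $D\to D/\lambda$ and $W\to\lambda W$. The integral over $\lambda$ produces Bessel functions $r^pK_p(2r\sqrt{DW})$. These are holomorphic and bounded by powers for $\re r>0$. The only exponential growth comes from $|e^{y\nu r}|\le e^{|\re(\nu r)|}$, as in \eq{A}.

\section{Number of subtractions}
\label{sec:sub}

The power bound on $T$ implies that $\chi$ is tempered, so $I_\ell=\int d\chi\,t^{-2\ell}$ is finite for large $\ell$. Let $\ell\ge1$ be the smallest such integer. Then
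\begin{equation}\label{eq:subs}
T(s,\nu)=\Pi(\nu)+\nu^{2\ell}\int d\chi(t)\,\frac{t^{1-2\ell}}{t-\nu}\,.
\end{equation}
By \eq{disc} the function $\Pi$ has no discontinuity. It is entire and of power growth, hence a polynomial, and its coefficients are real.

At $\nu=iP$, the real part of the last term in \eq{subs} is $(-1)^\ell Y(P)$, where
\begin{equation}
Y(P)=P^{2\ell-2}\int d\chi\,t^{2-2\ell}\,\frac{P^2}{t^2+P^2}\,.
\end{equation}
Dominated convergence gives $Y=o(P^{2\ell})$, and monotone convergence gives $Y/P^{2\ell-2}\to I_{\ell-1}$.

Suppose $\ell\ge2$. Then $I_{\ell-1}=\infty$, so $Y$ grows faster than $P^{2\ell-2}$ and more slowly than $P^{2\ell}$. The even polynomial $\re\Pi(iP)$ cannot cancel such a term, and $|\re T|/P^2\to\infty$. This contradicts (iii), which gives $T=O(|P|^{\alpha_0})$ with $\alpha_0<2$.

Hence $\ell=1$. The last term in \eq{subs} is then $o(P^2)$ by dominated convergence. By (iii) the same is true of $\Pi(iP)$, so $\Pi$ is at most linear. This proves \eq{disp}.

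\end{document}
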